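\documentclass[12pt]{amsart}

\usepackage{amssymb, enumerate}
\usepackage{hyperref}

\newcommand \la{\lambda}
\newcommand \ve{\varepsilon}
\newcommand \br{\mathbb{R}}
\newcommand \Ric{\operatorname{Ric}}
\newcommand \ric{\operatorname{ric}}
\newcommand \Span{\operatorname{Span}}
\newcommand \Hom{\operatorname{Hom}}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \ad{\operatorname{ad}}
\newcommand \ig{\mathfrak{i}}
\newcommand \ag{\mathfrak{a}}
\newcommand \g{\mathfrak{g}}
\newcommand \n{\mathfrak{n}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Negative Ricci curvature and filiform nilradicals]{Negative Ricci curvature on solvable extensions of filiform Lie groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Nikolayevsky's criterion for a solvable Lie group with a filiform nilradical to carry a left-invariant metric of negative Ricci curvature. The proof needs neither the classification of filiform algebras of positive rank nor a convexity argument. The metrics are obtained by explicit rescalings of a basis.
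\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Which Lie groups carry a left-invariant metric of negative Ricci curvature? The answer depends only on the Lie algebra $\g$, but it is known only for special classes. If $\g$ is unimodular, it has to be semisimple \cite{DLM}. For solvable $\g$, Nikolayevsky and Nikonorov \cite{NN} showed that such a metric exists whenever, for some $Y \in \g$, the spectrum of $\ad_Y$ on the nilradical $\n$ lies in the open right half-plane. They also settled the cases of an abelian, a Heisenberg and a standard filiform nilradical. Nikolayevsky \cite{Nik} then treated all filiform nilradicals, and his theorem is the subject of this paper. Later work \cite{DL, LW2, Gut} approaches the problem through the convexity properties of the moment map; a survey can be found in \cite{LW2}.

A real nilpotent Lie algebra of dimension $n \ge 4$ is \emph{filiform} if it is $(n-1)$-step nilpotent. The two basic examples have the following nonzero brackets, up to skew-symmetry, in a basis $X_1, \dots, X_n$:
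\begin{align*}
L_n: \quad & [X_1,X_i]=X_{i+1}, \; 2 \le i \le n-1; \\
Q_n: \quad & [X_1,X_i]=X_{i+1}, \; 2 \le i \le n-2, \\
& [X_i,X_{n+1-i}]=(-1)^{i+1}X_n, \; 2 \le i \le n-1 \qquad (n=2m \ge 6).
\end{align*}
In both algebras the subspaces $\ig_k=\Span(X_k, \dots, X_n)$ are preserved by all derivations (see Section~\ref{ss:fili}). So if one of these algebras is the nilradical of $\g$, we have the linear forms $\iota_k(Y)=\Tr((\ad_Y)_{|\ig_k})$ on $\g$.

\begin{theorem}[{\cite[Theorem~3]{Nik}}]\label{th:fili}
Suppose that the nilradical $\n$ of a real solvable Lie algebra $\g \ne \n$ is filiform. An inner product with $\Ric<0$ exists on $\g$ exactly in the following cases:
\begin{enumerate}[{\rm (a)}]
  \item $\n \cong L_n$ and $\g=\br Y \oplus \n$, where $\iota_2(Y)>0$ and $\iota_n(Y)>0$;
  \item $\n \cong Q_n$, $n=2m \ge 6$, and $\g=\br Y \oplus \n$, where $\iota_k(Y)>0$ for $m+1 \le k \le n$;
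  \item $\n$ is isomorphic to neither $L_n$ nor $Q_n$, or $\dim \g/\n>1$.
\end{enumerate}
\end{theorem}

The proof in \cite{Nik} reduces the problem to $L_n$ and $Q_n$ by the classification of complex filiform algebras of positive rank \cite{GK} and a study of real forms, and quotes \cite{NN} for $L_n$ and for positive derivations. For $Q_n$ it finds the metric indirectly, by identifying the image of a gradient map with a convex cone and then solving a linear programming problem.

We use none of these results. Apart from the formula for the Ricci curvature, we only need textbook facts on Lie algebras. The main new point is that one need not keep all the brackets of $Q_n$. Its structure constants are tied together by the Jacobi identity, which is what makes a metric hard to write down. Depending on the sign of a single eigenvalue, we degenerate $Q_n$ either to $L_{n-1} \oplus \br$ or to a two-step nilpotent algebra. In both limits the structure constants can be prescribed independently, and suitable values are read off from the eigenvalues. The same two constructions cover $L_n$. The classification is replaced by Lemma~\ref{l:basis}, which is proved directly over $\br$ and concerns only derivations that are neither positive nor negative.

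Several ingredients are known, although we prove all that we use. The use of degenerations follows \cite[Proposition~1 and Theorem~2]{NN} and \cite{Nik}, and goes back to Heintze \cite{Hei}. Lemma~\ref{l:abelian} is in Li's paper \cite[Lemma~2.3]{Li}, where it is used to recover the necessary condition for $L_n$. The Jacobi identity computation in Lemma~\ref{l:basis} is a version of the one behind Vergne's description of naturally graded filiform algebras \cite{Ver}. The constants in Case~1 of Section~\ref{s:proof} are, up to a factor, those of the nilsoliton on the standard filiform algebra (see \cite{Pay}).

\begin{remark}
The convention $n \ge 4$ is that of \cite[Theorem~4]{NN}: in $L_2$ and $L_3$ the ideal $\ig_2$ is not characteristic, so $\iota_2$ is undefined. Case (c) remains true for these two algebras by the result of \cite{NN} recalled above, since a two-dimensional abelian subalgebra of $\mathfrak{gl}(\n/[\n,\n])=\mathfrak{gl}(2,\br)$ contains the identity.
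\end{remark}

\section{Preliminaries}
\label{s:pre}

\subsection{Ricci tensor}
\label{ss:ricci}

Let $\{E_i\}$ be an orthonormal basis of a metric Lie algebra $\g$ with Killing form $B$, and define $H \in \g$ by $\langle H,X\rangle=\Tr \ad_X$. Then \cite[7.38]{Bes}
\begin{equation}\label{eq:ric}
\begin{split}
\ric(X,X)={}&-\langle[H,X],X\rangle-\frac12 B(X,X)\\
&-\frac12\sum_i\|[X,E_i]\|^2+\frac14\sum_{i,j}\langle[E_i,E_j],X\rangle^2.
\end{split}
\end{equation}

\begin{lemma}\label{l:abelian}
If $\Ric<0$, then $\Tr((\ad_H)_{|\ig})>0$ for every abelian ideal $\ig \ne 0$ of $\g$.
\end{lemma}
\begin{proof}
Choose the basis so that $E_1, \dots, E_s$ span $\ig$, and sum \eqref{eq:ric} over $X=E_1, \dots, E_s$. The second term vanishes, as $\ad_X^2=0$ for $X \in \ig$. The third one gives $-\frac12\sum_{k \le s<i}\|[E_k,E_i]\|^2$. These brackets lie in $\ig$, so this sum cancels against the part of the fourth term in which exactly one of $i,j$ is at most $s$. Hence $0>\sum_{k \le s}\ric(E_k,E_k) \ge -\Tr((\ad_H)_{|\ig})$.
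\end{proof}

\subsection{Filiform algebras and their extensions}
\label{ss:fili}

From now on $\g$ and $\n$ are as in Theorem~\ref{th:fili}. Put
\begin{gather*}
\ig_1=\n, \qquad \ig_3=[\n,\n], \qquad \ig_{k+1}=[\n,\ig_k] \text{ for } k \ge 3, \\
\ig_2=\{X \in \n : [X,\ig_3] \subset \ig_5\}.
\end{gather*}
The subspace $\ig_2$ contains $\ig_3$ and is the kernel of a nonzero linear map $\n \to \Hom(\ig_3/\ig_4,\ig_4/\ig_5) \cong \br$. So $\ig_1 \supset \dots \supset \ig_n \supset \ig_{n+1}=0$ is a complete flag preserved by all derivations of $\n$. For $L_n$ and $Q_n$ it is the flag from the Introduction. We call a basis $X_1, \dots, X_n$ \emph{adapted} if $X_k \in \ig_k \setminus \ig_{k+1}$ for all $k$. As for any lower central series,
\begin{equation}\label{eq:filt}
[\ig_i,\ig_j] \subset \ig_{i+j-1}, \qquad i,j \ge 2,
\end{equation}
and the bracket induces surjections of $\g$-modules
\begin{equation}\label{eq:onto}
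(\n/\ig_3) \otimes (\ig_k/\ig_{k+1}) \to \ig_{k+1}/\ig_{k+2}, \qquad k \ge 2.
\end{equation}
Let $\la_k(Y)$ be the eigenvalue of $\ad_Y$ on $\ig_k/\ig_{k+1}$, and put $\iota_k=\la_k+\dots+\la_n$. These linear forms on $\g$ vanish on $\n$, and $\Tr \ad_Y=\iota_1(Y)$, as $[\g,\g] \subset \n$. We call $Y$ \emph{positive} if all the $\la_k(Y)$ are positive.

\begin{lemma}\label{l:weights}
The map $(\la_1,\la_2): \g/\n \to \br^2$ is injective. If $\g$ has no positive elements, then $\dim \g/\n=1$ and $\la_1\la_2 \le 0$ on $\g$.
\end{lemma}
\begin{proof}
By \eqref{eq:onto}, $\la_{k+1}(Y)-\la_k(Y) \in \{\la_1(Y),\la_2(Y)\}$ for $2 \le k<n$. If $\la_1(Y)=\la_2(Y)=0$, then all the $\la_k(Y)$ vanish, so the ideal $\br Y+\n$ is nilpotent and $Y \in \n$. If $\la_1(Y),\la_2(Y)>0$, then $Y$ is positive. So in the absence of positive elements, the image of $\g/\n$ is a nonzero subspace missing the open first quadrant.
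\end{proof}

When $Y$ is fixed, we write $\la_k$ and $\iota_k$ for $\la_k(Y)$ and $\iota_k(Y)$, and we put $a=\la_1$ and $d=\la_2$.

\begin{lemma}\label{l:basis}
Let $Y \in \g \setminus \n$ satisfy $\la_1\la_2 \le 0$. Then $\n$ has an adapted basis of one of the following two types.
\begin{enumerate}
  \item[{\rm (L)}] The brackets are those of $L_n$. In this case put $r=n$.
  \item[{\rm (Q)}] $n=2m \ge 6$ and the brackets are those of $Q_n$, except that for $a=0$ the brackets $[X_i,X_j]$ with $i,j \ge 2$, $i+j \le n$, may be nonzero multiples of $X_n$. In this case put $r=n-1$.
\end{enumerate}
Moreover, $\la_k=d+(k-2)a$ for $2 \le k \le r$, and $\la_n=2d+(n-3)a$ in type {\rm (Q)}.
\end{lemma}
\begin{proof}
The semisimple part $D$ of $(\ad_Y)_{|\n}$ is a derivation, diagonalisable over $\br$, which acts on $\ig_k/\ig_{k+1}$ by $\la_k$. Choose eigenvectors $X_1 \in \ig_1 \setminus \ig_2$ and $X_2 \in \ig_2 \setminus \ig_3$ of $D$, and set $X_{k+1}=[X_1,X_k]$ for all $k \ge 2$. Then $X_k \in \ig_k$ and $DX_k=(d+(k-2)a)X_k$ for $k \ge 2$. Let $r$ be the largest index with $X_r \notin \ig_{r+1}$. We have $r \ge 4$, by \eqref{eq:onto} and since $X_1 \notin \ig_2$. For $2 \le k \le r$ we get $X_k \notin \ig_{k+1}$, and hence $\la_k=d+(k-2)a$. We claim that
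\begin{equation}\label{eq:deep}
[X_i,X_j] \in \ig_{r+1}, \qquad i,j \ge 2.
\end{equation}
Otherwise, by \eqref{eq:filt}, $[X_i,X_j] \in \ig_k \setminus \ig_{k+1}$ with $i+j-1 \le k \le r$. Comparing the eigenvalues we get $d=(k+2-i-j)a$, with a positive coefficient. This is impossible, as $\la_1\la_2 \le 0$ and $(a,d) \ne (0,0)$.

If $r=n$, then \eqref{eq:deep} gives type (L). Let $r<n$. Then $X_{r+1} \in \ig_{r+2}$, so by \eqref{eq:onto} the vector $Z=[X_r,X_2]$ spans $\ig_{r+1}$ modulo $\ig_{r+2}$. The left-hand side of the Jacobi identity
\begin{equation}\label{eq:jac}
[X_1,[X_i,X_j]]=[X_{i+1},X_j]+[X_i,X_{j+1}], \qquad i,j \ge 2,
\end{equation}
lies in $\ig_{r+2}$ by \eqref{eq:deep}. Taking $i+j=r+1$ we obtain
\begin{equation}\label{eq:Z}
[X_i,X_{r+2-i}] \equiv (-1)^{i+1}Z \pmod{\ig_{r+2}}, \qquad 2 \le i \le r.
\end{equation}
The case $i=r$ shows that $r$ is odd. Now we compute modulo $\ig_{r+3}$. By \eqref{eq:Z} and \eqref{eq:jac}, the following sum telescopes:
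\begin{equation*}
(r-1)[X_1,Z] \equiv \sum_{i=2}^r(-1)^{i+1}[X_1,[X_i,X_{r+2-i}]]=-2[X_2,X_{r+1}] \equiv 0.
\end{equation*}
By \eqref{eq:Z} with $i=3$, and then by \eqref{eq:deep} and \eqref{eq:filt},
\begin{equation*}
[X_2,Z] \equiv [[X_2,X_3],X_{r-1}]+[X_3,[X_2,X_{r-1}]] \equiv 0.
\end{equation*}
So $\ig_{r+2}=\ig_{r+3}$ by \eqref{eq:onto}, which means that $n=r+1$. Thus $n \ge 6$ is even and $[X_1,X_{n-1}]=0$. Redefine $X_n$ to be $Z$. Its eigenvalue is $2d+(n-3)a$, and \eqref{eq:Z} becomes the second set of relations of $Q_n$. Any other bracket $[X_i,X_j]$ with $2 \le i,j \le n-1$ is a multiple of $X_n$ by \eqref{eq:deep}. If it is nonzero, then $i+j \le n$ by \eqref{eq:filt}, and $2d+(i+j-4)a=2d+(n-3)a$ forces $a=0$.
\end{proof}

\subsection{Degenerations}
\label{ss:deg}

Let $c_{ij}^k$ be the structure constants of $\n$ in an adapted basis. By \emph{exponents} we mean numbers $0<\nu_1<\dots<\nu_n$ such that $\nu_i+\nu_j \le \nu_k$ whenever $c_{ij}^k \ne 0$. We say that a nonzero constant $c_{ij}^k$ \emph{survives} if $\nu_i+\nu_j=\nu_k$. We also require that among the surviving constants, any two of the indices $i,j,k$ determine the third one. This is the familiar ``nice basis'' condition (see \cite{LW1}). It holds for any subset of the constants of $L_n$ or $Q_n$. Rescaling the basis vectors affects none of these notions.

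\begin{lemma}\label{l:deg}
Let $Y \in \g$ satisfy $\Tr \ad_Y>0$. Suppose that for some adapted basis and some exponents,
\begin{equation}\label{eq:rho}
\rho_k:=-\la_k+\frac12\sum_{i<j}(c_{ij}^k)^2-\frac12\sum_{i,j}(c_{ki}^j)^2<0, \qquad k=1, \dots, n,
\end{equation}
where only the surviving constants enter the sums. Then $\g$ has an inner product with $\Ric<0$.
\end{lemma}
\begin{proof}
Take a linear complement $\ag \ni Y$ to $\n$. Since $\Tr \ad_Y>0$, there is an inner product on $\ag$ with $\langle Y,U\rangle=\Tr \ad_U$ for all $U \in \ag$. Extend it to $\g$ by making the vectors $e_k=t^{\nu_k}X_k$ orthonormal and orthogonal to $\ag$. The constant $c_{ij}^k$ is then multiplied by $t^{\nu_i+\nu_j-\nu_k}$. As $t \to \infty$, the structure constants of $\g$ converge to those of a metric Lie algebra in which $[\ag,\ag]=0$, $[U,e_k]=\la_k(U)e_k$ for $U \in \ag$, and only the surviving $c_{ij}^k$ remain.

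In this limit $H=Y$, the operators $\ad_U$ are diagonal and the operators $\ad_{e_k}$ are strictly triangular. So \eqref{eq:ric} and its polarisation give
\begin{equation*}
\ric(U,U)=-\sum\nolimits_k\la_k(U)^2, \qquad \ric(U,e_k)=0, \qquad \ric(e_k,e_k)=\rho_k.
\end{equation*}
For $k \ne l$, the entry $\ric(e_k,e_l)$ is a combination of products $c_{ki}^jc_{li}^j$ and $c_{ij}^kc_{ij}^l$ of surviving constants, so it vanishes. By Lemma~\ref{l:weights} and \eqref{eq:rho}, the limit has $\Ric<0$. By continuity, so does $\g$ for large $t$.
\end{proof}

In other words, we start from $\rho_k=-\la_k$, and each surviving bracket $[X_i,X_j]=cX_k$ subtracts $\frac12c^2$ from $\rho_i$ and from $\rho_j$ and adds $\frac12c^2$ to $\rho_k$.

\section{Proof of Theorem~\ref{th:fili}}
\label{s:proof}

\textbf{Necessity.} Suppose that $\Ric<0$ and that (c) fails. The ideals $\ig_2, \ig_n$ of $L_n$ and $\ig_{m+1}, \dots, \ig_n$ of $Q_n$ are abelian ideals of $\g$. By Lemma~\ref{l:abelian}, the inequalities of (a) or (b) hold for $Y=H$. In particular $H \notin \n$, so $\g=\br H \oplus \n$.

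\medskip

\textbf{Sufficiency.} If $\g$ has a positive element $Y$, take any adapted basis and $\nu_k=2^k$. No constant survives, so $\rho_k=-\la_k<0$ and Lemma~\ref{l:deg} applies.

Otherwise, by Lemma~\ref{l:weights}, $\dim \g/\n=1$ and Lemma~\ref{l:basis} applies to every $Y \notin \n$. The ideal $\ig_2$ is abelian in type (L) and is not abelian in type (Q). So the given vector $Y$ leads to type (L) in case (a), and to type (Q) in case (b). In case (c) the only possibility is type (Q) with $a=0$. Choosing the sign of $Y$ so that $d>0$, we then have $\la_2, \dots, \la_n>0$. It therefore remains to consider
\begin{center}
type (L) with $\iota_2,\iota_n>0$, \quad and \quad type (Q) with $\iota_{m+1}, \dots, \iota_n>0$.
\end{center}
We check the hypotheses of Lemma~\ref{l:deg} for both types together.

\smallskip

\emph{Case 1: $a>0$.} We use the brackets with $X_1$ to replace each of $\la_2, \dots, \la_r$ by their mean $\mu=\frac12(\la_2+\la_r)$. This mean equals $\iota_2/(n-1)$ in type (L) and $\iota_n/2$ in type (Q). So $\mu>0$, and $\Tr \ad_Y \ge a+(r-1)\mu>0$.

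Take $\nu_k=k$ for $k \le r$, and $\nu_n=n+2$ in type (Q). Only the brackets $[X_1,X_k]$, $2 \le k<r$, survive. Rescale $X_3, \dots, X_r$ in turn so that
\begin{equation*}
[X_1,X_k]=c_kX_{k+1}, \qquad c_k^2=a(k-1)(r-k).
\end{equation*}
This formula also gives $c_1=c_r=0$, and so for $2 \le k \le r$,
\begin{equation*}
\rho_k=-\la_k+\tfrac12(c_{k-1}^2-c_k^2)=-\la_k+\tfrac12(2k-2-r)a=-\mu<0.
\end{equation*}
Finally, $\rho_1<-a<0$, and $\rho_n=-\iota_n<0$ in type (Q).

\smallskip

\emph{Case 2: $a \le 0$.} Now $\la_2 \ge \dots \ge \la_r$. In type (L) all these numbers are positive, as $\la_n=\iota_n>0$. In type (Q) the numbers $\la_2, \dots, \la_{m+1}$ are positive. Indeed, $\la_n=\la_m+\la_{m+1}$ and, as $m \ge 3$, $\la_m+\la_{m+2}=2\la_{m+1}$, so
\begin{equation*}
0<\iota_{m+1}=4\la_{m+1}+\sum_{j=m+3}^{n-1}\la_j \le (m+1)\la_{m+1}.
\end{equation*}
In both types it follows that $\Tr \ad_Y=a+d+\iota_3=\la_3+\iota_3>0$.

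Put $p=3$ and $J=\varnothing$ in type (L), and $p=m$ and $J=\{m+2, \dots, n-1\}$ in type (Q). We have shown that $\la_k>0$ for $k \notin \{1\} \cup J$; in particular, $\la_{p+1}>0$. We keep just one bracket for each index in $\{1\} \cup J$. Take
\begin{equation*}
\nu_1=1, \qquad \nu_p=2p-1, \qquad \nu_k=2k \text{ for all other } k \le r,
\end{equation*}
and $\nu_n=2n+2$ in type (Q). These are exponents, and the surviving brackets are
\begin{equation*}
[X_1,X_{p-1}]=X_p \qquad \text{and} \qquad [X_j,X_{n+1-j}]=\pm X_n, \; j \in J.
\end{equation*}
The bracket $[X_m,X_{m+1}]$ and the additional brackets allowed for $a=0$ do not survive, as for them $\nu_i+\nu_j \le 2n+1$.

Each of the vectors $X_1$ and $X_j$, $j \in J$, occurs only in its own surviving bracket. So, given $\ve>0$, we can rescale these vectors so that the corresponding values of $\frac12c^2$ are $\ve-a$ and $\ve+\max(-\la_j,0)$. Then
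\begin{equation*}
\rho_1=-\ve, \qquad \rho_j \le -\ve \text{ for } j \in J, \qquad \rho_p=-\la_p-a+\ve=-\la_{p+1}+\ve.
\end{equation*}
In type (Q), by monotonicity, the indices $j \in J$ with $\la_j<0$ are those with $j \ge l$, for some $l$ with $m+2 \le l \le n$. Hence
\begin{equation*}
\rho_n=-\la_n-\sum_{j=l}^{n-1}\la_j+(m-2)\ve=-\iota_l+(m-2)\ve.
\end{equation*}
For every remaining index, $\rho_k \le -\la_k<0$. So all the $\rho_k$ are negative when $\ve$ is small, and the theorem is proved. \qed

\medskip

We close by noting that the three cases of Theorem~\ref{th:fili} can be merged into one: \emph{a solvable Lie algebra $\g$ with a filiform nilradical has an inner product with $\Ric<0$ if and only if, for some $Y \in \g$, the trace of $\ad_Y$ on every nonzero abelian ideal of $\g$ is positive.} This condition is necessary by Lemma~\ref{l:abelian}. Conversely, it forces $Y \notin \n$, and it implies (a) or (b) whenever (c) fails.

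\end{document}
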